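# A short uniform proof of the Javanpeykar–Loughran finiteness theorem for Fano threefolds and sextic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javanpeykar and Loughran proved the Shafarevich conjecture for Fano threefolds of Picard number one that have index at least two, or index one and genus two. They deduced it for smooth sextic surfaces. We give a short proof that treats all these threefolds together. It uses no moduli stacks, no separatedness or irrationality theorems, no descent of intermediate Jacobians, and no classification in positive characteristic.

## 1. Introduction

Let $K\subset\mathbb C$ be a number field and $S$ a finite set of finite places. A *Fano threefold* is a smooth projective geometrically connected threefold with ample anticanonical bundle $\omega^{-1}$. Its Picard number and index are taken over the algebraic closure. It has *good reduction* at $v$ if it is the generic fibre of a smooth proper scheme, with Fano fibres, over the local ring of $\mathcal O_K$ at $v$. A smooth sextic surface has good reduction at $v$ if it is $K$-isomorphic to the generic fibre of a smooth sextic surface over that ring.

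**Theorem 1** ([JL, Theorems 1.1–1.3]). *In each of the following classes, there are only finitely many $K$-isomorphism classes of varieties with good reduction outside $S$:*

* *(a) Fano threefolds of Picard number $1$ and index at least $2$;*
* *(b) Fano threefolds of Picard number $1$, index $1$ and genus $2$;*
* *(c) smooth sextic surfaces in $\mathbb P^3_K$.*

### Previous work

The only complete proof I know is the original one, which builds on [JL15, JL17]. It is still the reference given in recent work [IKTT1, IKTT2].

Parts of it were later systematised. The paper [JL21] gives a transcendental criterion for finiteness of integral points on stacks, and [JLM] treats the passage from cyclic covers to branch loci. Licht [Li1] used this framework for genus $3$. However, the finiteness theorem for twists in [JL21, Theorem 4.23] requires finite diagonal. It therefore excludes $\mathbb P^3$, the quadric and the quintic del Pezzo threefold $V_5$, and needs a separatedness theorem for the other families.

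### What is new

The new contribution is the proof. Like [JL], it applies Faltings's theorem to intermediate Jacobians. The other steps change as follows.

| Step | In [JL] | Here |
|---|---|---|
| Bounding the reductions | Classification in all characteristics (Shepherd-Barron, Megyesi; see also [Ta]) | An Euler characteristic count on a curve (§2) |
| Torelli | Theorems of Saito and Flenner, then Selberg's lemma, Griffiths's extension theorem and Stein factorisation | One direct computation and a local argument (§3) |
| Applying Faltings | Descent of intermediate Jacobians [ACV] and Néron–Ogg–Shafarevich | Specialising a complex abelian scheme (§4) |
| Twists | Three arguments: separatedness of stacks (via Benoist, Matsusaka–Mumford and irrationality theorems), deformation theory of $V_5$, and [JL15] | One closed-orbit argument (§4) |

The main observation is that local Torelli does two jobs. Together with Faltings's theorem, it confines the integral points of a Hilbert scheme to finitely many geometric orbits. It also forces those orbits to be *closed*, which is enough to control twists whatever the automorphism groups are.

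Several ideas are borrowed. Lemma 2 adapts the duality argument of the curve embedding theorem [CFHR]. Proposition 3 is a known statement, and its proof is a short instance of the Koszul method of [Fl], carried out on the affine cone as in [Li2]. Using only the complex period map follows [JL21]. The role of closed orbits goes back to Borel and Harish-Chandra [BHC]; see also [GMB]. The double covers in part (c) are from [JL].

### Results used

Besides textbook algebraic geometry, deformation theory and Hodge theory, we use five results. All but (C) are also used in the original proof.

**(A) Classification over $\mathbb C$** [IP, §12.2 and Corollary 3.4.2]. Let $X$ be a complex threefold as in (a) or (b). Write $\operatorname{Pic}X=\mathbb Z\cdot\mathcal O(1)$ and $\omega=\mathcal O(-r)$, with $r\ge 1$. Then $X$ is either $V_5$, which is unique up to isomorphism, or one of

$$\mathbb P^3,\qquad X_2\subset\mathbb P^4,\qquad X_3\subset\mathbb P^4,\qquad X_{2,2}\subset\mathbb P^5,$$
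$$X_4\subset\mathbb P(1,1,1,1,2),\qquad X_6\subset\mathbb P(1,1,1,1,3),\qquad X_6\subset\mathbb P(1,1,1,2,3).$$

This means that $A=\bigoplus_k H^0(X,\mathcal O(k))$ is a complete intersection, with generators of the indicated weights and relations of the indicated degrees.

**(B) Deligne–Illusie** [DI, Corollary 2.8]. Kodaira vanishing holds on a smooth projective threefold over a perfect field $k$ of characteristic $p>3$ that lifts to $W_2(k)$.

**(C) Borel** [Bo, Theorem 3.10; De, 4.4.3]. An analytic family of polarised abelian varieties over a smooth complex algebraic variety is algebraic.

**(D) Faltings** [Fa, Satz 6]. Over a number field, there are finitely many isomorphism classes of principally polarised abelian varieties of given dimension with good reduction outside a given finite set of places.

**(E) Finiteness of torsors** [GMB, Proposition 5.1]. A flat affine group scheme of finite type over a ring of $S$-integers has finitely many isomorphism classes of fppf torsors.

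## 2. Reduction to integral points of a Hilbert scheme

**Lemma 2.** *Let $Y$ be a Fano threefold over an algebraically closed field. Suppose that $\operatorname{Pic}Y\cong\mathbb Z$, with ample generator $\mathcal O(1)$, and that Kodaira vanishing holds on $Y$. Then $\mathcal O(m)$ is very ample for $m\ge7$. In particular, $\omega^{-7}$ is very ample.*

*Proof.* Write $\omega=\mathcal O(-r)$ and $d=c_1(\mathcal O(1))^3$. Kodaira vanishing and Serre duality give

$$H^1(\mathcal O(k))=H^2(\mathcal O(k))=0\quad(k\in\mathbb Z),\qquad H^3(\mathcal O(k))=0\quad(k\ge0).\tag{1}$$

By Riemann–Roch,
$$h^0(\mathcal O(1))=\tfrac{(r+1)(r+2)}{12}\,d+\tfrac2r+1>2.$$

Let $\xi\subset Y$ be a subscheme of length two. We must show that $H^0(\mathcal O(m))\to H^0(\mathcal O_\xi(m))$ is onto. If this holds for $m=1$, multiply by powers of a section that generates $\mathcal O_\xi(1)$.

Otherwise, two independent sections of $\mathcal O(1)$ vanish on $\xi$. Their divisors are prime because $\mathcal O(1)$ generates $\operatorname{Pic}Y$. So they cut out a complete intersection curve $C\supset\xi$, possibly non-reduced, with $\omega_C=\mathcal O_C(2-r)$. The sequence
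$$0\to\mathcal O(-2)\to\mathcal O(-1)^{\oplus2}\to I_C\to0$$
and (1) show that $H^0(\mathcal O(k))\to H^0(\mathcal O_C(k))$ is onto for all $k$, and that $H^1(\mathcal O_C(2))=0$.

Let $I\subset\mathcal O_C$ be the ideal of $\xi$. It suffices to prove $H^1(I(m))=0$. If this fails, duality gives a nonzero map $I(m)\to\omega_C$. Let $\mathcal F$ be its image.

* Since $\mathcal F(-2)\subset\mathcal O_C(-r)$ has no nonzero sections, $\mathcal F$ has one-dimensional support and $\chi(\mathcal F(-2))\le0$.
* Since $\mathcal F(2-m)$ is a quotient of $I(2)$, and $h^1(I(2))\le h^0(\mathcal O_\xi)=2$, we have $\chi(\mathcal F(2-m))\ge-2$.

The function $k\mapsto\chi(\mathcal F(k))$ is linear with slope at least $1$. Hence $m-4\le2$, a contradiction. ∎

Enlarge $S$ so that $R=\mathcal O_K[S^{-1}]$ is a principal ideal domain and every $v\notin S$ is unramified over a prime $p>3$. Let $X$ be as in (a) or (b), with good reduction outside $S$. Spread $X$ out and glue in good models at the finitely many missing places. This gives a smooth proper model $\mathcal X/R$ with Fano fibres.

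Let $Y$ be a geometric closed fibre of $\mathcal X$. It is the special fibre of $\mathcal X_W$, where $W=W(\overline{\mathbb F}_p)$, so it satisfies Kodaira vanishing by (B). In particular $H^2(\mathcal O_Y)=0$, so every line bundle on $Y$ lifts to $\mathcal X_W$. The group $\operatorname{Pic}\mathcal X_W$ injects into the Picard group $\mathbb Z$ of the geometric generic fibre. Thus $\operatorname{Pic}Y\cong\mathbb Z$, and Lemma 2 applies.

By cohomology and base change, a basis of the free $R$-module $H^0(\mathcal X,\omega^{-7})$ now gives an embedding $\mathcal X\subset\mathbb P^{n-1}_R$. The integer $n$ and the Hilbert polynomial depend only on $(-K_X)^3$. By (A) there are finitely many possibilities, so we may fix them.

Let $V$ be the open subscheme of the corresponding Hilbert scheme over $R$ that parametrises Fano threefolds lying in no hyperplane. Then $\mathcal X$ is a point of $V(R)$, and $G=\mathrm{GL}_{n,R}$ acts on $V$. Every complex Fano threefold satisfies
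$$H^2(T)=H^2(\Omega^2\otimes\omega^{-1})=0\tag{2}$$
by Nakano vanishing. The Euler and normal sequences, with Kodaira vanishing, then give $H^1(N)=0$ for its normal bundle. So $V_K$ is smooth.

As $V_K$ has finitely many connected components, we may fix one that contains one of our points. Let $U\subset V$ be its closure, and write $X_u$ for the fibre at $u$. Then $U$ is $G$-stable, and $U_{\mathbb C}$ is smooth and connected.

For complex Fano varieties $\operatorname{Pic}=H^2(-,\mathbb Z)$, which is locally constant in families. So all complex fibres $X_u$ have the same Picard number, index and degree, and are embedded by the complete system $|\omega^{-7}|$. Therefore *two complex fibres are isomorphic exactly when their points lie in the same $G(\mathbb C)$-orbit*.

For (a) and (b) it remains to prove:

$$U(R)\ \text{meets only finitely many }G(K)\text{-orbits.}\tag{$*$}$$

## 3. Local Torelli

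**Proposition 3.** *For each of the seven complete intersections $X$ in (A), the contraction map*
$$H^1(T)\to\operatorname{Hom}\big(H^1(\Omega^2),H^2(\Omega^1)\big)$$
*is injective.*

*Proof.* Identify $\Omega^2=T\otimes\omega$ and $\Omega^1=\Lambda^2T\otimes\omega$, so that contraction becomes the wedge product, up to sign. If $\theta$ is in the kernel, then $\theta\wedge\alpha\wedge\beta=0$ in $H^3(\omega)$ for all $\alpha,\beta\in H^1(T\otimes\omega)$. By Serre duality, it suffices to show that the products $\alpha\wedge\beta$ span $H^2(\Lambda^2T\otimes\omega^2)$.

The punctured cone $X^*=\operatorname{Spec}A\setminus\{0\}$ is a principal $\mathbb C^*$-bundle over $X$. Its tangent bundle descends to a bundle $\Sigma$ on $X$, and $T$ is the quotient of $\Sigma$ by the Euler field $\varepsilon$. Put $E=\Sigma\otimes\omega$. The normal sequence of $X^*$ in affine space gives
$$0\to E\to F\to M\to0,\qquad F=\bigoplus_i\mathcal O(w_i-r),\quad M=\bigoplus_j\mathcal O(d_j-r),$$
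where the $w_i$ are the weights and the $d_j$ are the degrees of the equations. We construct three surjections
$$H^0(M)^{\otimes2}\to H^0(\operatorname{Sym}^2M)\to H^2(\Lambda^2E)\to H^2(\Lambda^2T\otimes\omega^2),$$
whose composite sends each $s\otimes t$ to a product $\alpha\wedge\beta$.

*The first map* is multiplication. We need $A_e\cdot A_e=A_{2e}$ for $e=d_j-r$. This is clear when all weights are $1$.

In the three weighted cases $e=2,5,4$, in the order listed. The equation contains the square of the last variable $y$, since $\mathbb C^*$ acts freely on $X^*$. So $A_{2e}$ is spanned by monomials in which $y$ occurs at most once. In the first two cases, such a monomial has at least $e$ factors of weight $1$. In the third, its factors of weights $1$ and $2$ have total weight at least $5$, so some of them have total weight $4$. In every case it is a product of two monomials of degree $e$.

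*The second map* is the composite of the two connecting maps of the exact sequence
$$0\to\Lambda^2E\to\Lambda^2F\to F\otimes M\to\operatorname{Sym}^2M\to0.$$
Here the middle arrow is $a\wedge b\mapsto a\otimes\bar b-b\otimes\bar a$, with bars denoting images in $M$. Both connecting maps are onto, because $H^1(F\otimes M)=H^2(\Lambda^2F)=0$ by (1).

To compute the image of $st$, choose $C^\infty$ lifts $\tilde s,\tilde t$ of $s,t$ to $F$. Then $\tilde s\otimes t$ lifts $st$, and its derivative $\bar\partial\tilde s\otimes t$ lifts to $\bar\partial\tilde s\wedge\tilde t$. Applying $\bar\partial$ again gives $-\bar\partial\tilde s\wedge\bar\partial\tilde t$, which is a product of two classes in $H^1(E)$.

*The third map* is induced by $\Sigma\to T$. Its Serre dual is the map on $H^1$ induced by the first arrow of
$$0\to\Omega^2(r)\to(\Lambda^2\Sigma^\vee)(r)\xrightarrow{\ \iota_\varepsilon\ }\Omega^1(r)\to0.$$
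So it is enough to show that $\iota_\varepsilon$ is onto on global sections. A section of $\Omega^1(r)$ is a $1$-form $\eta$ of weight $r$ on $X^*$ with $\iota_\varepsilon\eta=0$. Cartan's formula gives $\iota_\varepsilon d\eta=r\eta$, so $d\eta/r$ is a preimage. ∎

A complex Fano threefold has $H^{1,0}=H^{3,0}=0$, so its intermediate Jacobian is a principally polarised abelian variety. By (C), the intermediate Jacobians of the $X_u$ form a principally polarised abelian scheme $\mathcal J$ over $U_{\mathbb C}$, of some relative dimension $g\ge0$. Let
$$j:U_{\mathbb C}\to\mathsf A_{g,\mathbb C}$$
be the map to the coarse moduli scheme. It is constant on orbits.

**Corollary 4.** *An irreducible closed subvariety $Z\subset U_{\mathbb C}$ on which $j$ is constant lies in a single $G(\mathbb C)$-orbit.*

*Proof.* For $V_5$ there is only one orbit. In the other cases, any two points of $Z$ lie in the image of a smooth connected curve $C\to Z$. It suffices to show that the isomorphism class of $X_c$ is locally constant on $C$ in the analytic topology.

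Fix $c\in C$. By (2), the Kuranishi family of $X_c$ has as base a ball $D\subset H^1(X_c,T)$. The differential at $0$ of its period map $\wp:D\to\mathfrak H_g$ to Siegel space is the map of Proposition 3 [Vo, Chapter 10]. After shrinking $D$, the map $\wp$ is therefore injective.

On a small disc $\Delta$ around $c$, our family is pulled back along a holomorphic map $\phi:\Delta\to D$. Since $j$ is constant, $\wp\circ\phi$ takes values in one $\mathrm{Sp}_{2g}(\mathbb Z)$-orbit, which is countable. So $\wp\circ\phi$ is constant, and hence so is $\phi$. ∎

## 4. Proof of Theorem 1

### Step 1. $U(R)$ meets finitely many $G(\mathbb C)$-orbits

Let $Z$ be one of the finitely many irreducible components of the Zariski closure of $U(R)$ in $U_{\mathbb C}$. Then $Z\cap U(R)$ is dense in $Z$. By Corollary 4, it suffices to show that $j$ is constant on this set. Suppose instead that it contains points $x,y$ with $j(x)\ne j(y)$.

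Spread $\mathcal J$ out to a principally polarised abelian scheme over $U_B$, for a finitely generated $R$-algebra $B\subset\mathbb C$. The points $x,y$ give two $B$-points of the separated scheme $\mathsf A_g$ that differ generically. After inverting an element of $B$, they differ everywhere.

The Nullstellensatz gives an $R$-algebra homomorphism $B\to\overline K\subset\mathbb C$. Its image lies in a ring $R'$ of $S'$-integers of a number field. Base change along it gives a principally polarised abelian scheme over $U_{R'}$, whose moduli map $j':U_{\mathbb C}\to\mathsf A_{g,\mathbb C}$ satisfies $j'(x)\neq j'(y)$.

The fibres of this abelian scheme at points of $U(R)$ are abelian schemes over $R'$. By (D), the set $j'(U(R))$ is finite. Hence $j'$ is constant on $Z$, a contradiction.

### Step 2. For $x\in U(R)$, the set $U(R)\cap G(\mathbb C)x$ meets finitely many $G(K)$-orbits

Let $O\subset U$ be the scheme-theoretic image of $\pi:G\to U$, $\gamma\mapsto\gamma x$. Then $O_{\mathbb C}$ is the closure of the orbit $G(\mathbb C)x$. It is irreducible and $j$ is constant on it. By Corollary 4, *it equals the orbit*.

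Hence $\pi:G\to O$ is flat and surjective over $\mathbb C$, and so over $K$. By spreading out, it is flat and surjective over $R_x=R[1/a]$ for some nonzero $a\in R$ depending only on $x$. In particular, the stabiliser $H=\pi^{-1}(x)$ is a flat affine group scheme of finite type over $R_x$.

Let $y\in U(R)\cap G(\mathbb C)x$. Since $O$ is closed in $U$, we have $y\in O(R)$. Thus
$$P_y=\pi^{-1}(y)=\{\gamma:\gamma x=y\}$$
is faithfully flat over $R_x$, and is a right $H$-torsor. By (E), the $P_y$ fall into finitely many isomorphism classes.

If $\psi:P_y\to P_z$ is an isomorphism of torsors, then $\gamma\mapsto\psi(\gamma)\gamma^{-1}$ is an $H$-invariant morphism $P_y\to G$. It descends to an element of $G(R_x)\subset G(K)$ that carries $y$ to $z$.

Steps 1 and 2 prove $(*)$, and with it parts (a) and (b).

### Step 3. Sextic surfaces

Let $\{f=0\}\subset\mathbb P^3_K$ be a smooth sextic with good reduction outside $S$. An isomorphism of smooth sextic surfaces preserves $\omega=\mathcal O(2)$. Their Picard groups are torsion-free, so it preserves $\mathcal O(1)$ and is linear.

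For each $v\notin S$ we can therefore write $f\circ\gamma_v=c_vf_v$, where $\gamma_v\in\mathrm{GL}_4(K)$, $c_v\in K^*$, and $f_v$ defines a smooth sextic over the local ring at $v$. For almost all $v$ we take $\gamma_v=1$ and $c_v=1$. As $R$ is principal, there is $c\in K^*$ such that $cc_v$ is a unit at $v$ for every $v\notin S$.

The threefold $\{w^2=cf\}\subset\mathbb P(1,1,1,1,3)$ belongs to class (b), and $w^2=cc_vf_v$ is a good model of it at $v$. By (b), only finitely many $K$-isomorphism classes of threefolds arise in this way. Each determines its sextic, as the branch locus of the anticanonical map. This proves (c). ∎

**Remark.** For fixed index and degree, the classification enters only through Corollary 4. The proof thus applies to any family of Fano threefolds of Picard number one for which that statement holds over $\mathbb C$. For genus $4$ and $5$, the proof of Proposition 3 works with $M=\mathcal O(1)\oplus\mathcal O(2)$ and $M=\mathcal O(1)^{\oplus3}$. This also recovers those cases of [JL17] over number fields.
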